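\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle_Q}

\begin{document}

\title[Compact bilinear commutators: a short proof]{A short proof of the
characterization of compact commutators of bilinear fractional integral
operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Chaffee and Torres that the commutator
of a bilinear fractional integral with a function $b$ is compact on products of
Lebesgue spaces, with or without weights, exactly when $b\in CMO$. Sufficiency
is obtained from a pointwise majorant of the kernel, and necessity from an
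identity for the mean oscillation. No multilinear weighted theory is used.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short and direct proof of both halves of a theorem of
Chaffee and Torres \cite{CT}: a symbol in $CMO$ makes the commutator of the
bilinear fractional integral compact on weighted Lebesgue spaces, and
compactness without weights already forces the symbol to be in $CMO$ (see
Theorem~\ref{main} for the full statement).

The subject goes back to Coifman, Rochberg and Weiss \cite{CRW}, who connected
$BMO$ with bounded commutators of singular integrals, and to Uchiyama \cite{U},
who connected $CMO$ with compact ones. For Riesz potentials see Chanillo
\cite{Ch} and Chen, Ding and Wang \cite{CDW}. The necessity of vanishing mean
oscillation for linear operators has been revisited several times. Guo, Wu and
Yang \cite{GWY} use the median method of Lerner, Ombrosi and Rivera-R\'ios
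\cite{LOR}; Hyt\"onen, Oikari and Sinko \cite{HOS} use disjointly supported test
functions; and Li, Liang, Wen and Wu \cite{LLWW} use weakly convergent ones.
These proofs argue by contradiction, starting from a sequence of cubes along
which one of three vanishing conditions fails.

Compact bilinear commutators were studied by B\'enyi and Torres \cite{BT} and,
for fractional integrals without weights, by B\'enyi, Dami\'an, Moen and Torres
\cite{BDMT}. The proof of sufficiency in \cite{CT} checks a weighted
Fr\'echet--Kolmogorov criterion, relying on the multilinear weighted
inequalities of Moen \cite{M}, Chen and Xue \cite{CX} and Chen and Wu \cite{CW}.
The proof of necessity takes $b\in BMO$ from Chaffee \cite{C} and then builds
separated sequences in the manner of \cite{U,CDW}. Wang, Zhou and Chen
\cite{WZC} follow the same plan for iterated commutators. A second route to the
weighted statement is the extrapolation of compactness of Cao, Olivo and Yabuta
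\cite{COY} and Hyt\"onen and Lappas \cite{HL}. It reaches more weights than are
considered in \cite{CT} or here, but it takes both unweighted compactness and
weighted boundedness of the commutator as input.

The present proof uses none of these multilinear results. For sufficiency we
bound one positive kernel, which depends on a function $a$ of small $BMO$ norm.
Taking $a$ to be a multiple of $b$ gives the boundedness of the commutator.
Taking $a$ to be a multiple of $\log(1+|x|)$ shows that, for $b\in C_c^\infty$,
the commutator is a norm limit of operators with continuous, compactly supported
kernels. For necessity we test on one pair of indicator functions for each cube,
and look at the result on that same cube. A finite net in the image then gives
$b\in BMO$ and the three vanishing conditions together, with no estimates
outside the cube and no selection of subsequences.

Several ingredients are borrowed. The bound of the bilinear kernel by two Riesz
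kernels is standard; see Kenig and Stein \cite{KS}. Lemma~\ref{majorant} is the
form that the conjugation method of \cite{CRW} (see also \cite{BMMST}) takes for
a positive kernel. Truncation of the kernel is a usual device in compactness
proofs \cite{KL,SS,BDMT,HOS}. Testing on sets where $b(y)-b(x)$ keeps one sign
is the idea of the median method \cite{LOR}, although we cut at the mean. The
simplification comes from the double use of Lemma~\ref{majorant} and from the
direct passage from \eqref{testing} to $CMO$. The argument depends on the kernel
being positive and locally integrable, so it does not cover singular integrals.

\section{Definitions and preliminaries}

Cubes in $\R^n$ have sides parallel to the axes, and $\avg{b}$ is the average
of a locally integrable function $b$ over the cube $Q$. We write
$$\Omega(b,Q)=\frac1{|Q|}\int_Q|b-\avg b|,\qquad
\|b\|_{BMO}=\sup_Q\Omega(b,Q),$$
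and $CMO$ denotes the $BMO$ closure of $C_c^\infty(\R^n)$. Recall that the
average of $|b(x)-b(y)|$ over $Q\times Q$ lies between $\Omega(b,Q)$ and
$2\Omega(b,Q)$, and that
$$L(x):=\log(1+|x|)$$
belongs to $BMO$.

We need one half of Uchiyama's description of $CMO$ \cite{U}. It could simply be
quoted, as it is in \cite{CT}; a brief proof is included for completeness.

\begin{lemma}[Uchiyama]\label{cmo}
Let $b$ be real and locally integrable. Suppose that for every $\eta>0$ there is
$N>1$ such that $\Omega(b,Q)\le\eta$ whenever $|Q|<1/N$, or $|Q|>N$, or
$Q\cap B(0,N)=\emptyset$. Then $b\in CMO$.
\end{lemma}

\begin{proof}
Identify a cube with its center and side length, a point of
$\cQ=\R^n\times(0,\infty)$. The hypothesis says that the continuous function
$\Omega(b,\cdot)$ lies in $C_0(\cQ)$. In particular $b\in BMO$. Functions in
$C_c^\infty$ satisfy the same hypothesis.

Let $t_j=\max(j-L,0)$ and $u_j=\max(-t_j,\min(b,t_j))$. The $u_j$ have compact
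support and tend to $b$ in $L^1_{\rm loc}$. They are bounded in $BMO$, because
$$|u_j(x)-u_j(y)|\le|b(x)-b(y)|+|L(x)-L(y)|.$$
Mollifying, we get $b_j\in C_c^\infty$ that are bounded in $BMO$ and tend to $b$
in $L^1_{\rm loc}$. The functions $\Omega(b-b_j,\cdot)$ are then bounded in
$C_0(\cQ)$ and tend to zero pointwise, hence weakly. By Mazur's theorem, they
have finite convex combinations of arbitrarily small supremum norm. This
suffices, since for such a combination
\[
\Big\|b-\sum_j\lambda_jb_j\Big\|_{BMO}
\le\sup_Q\sum_j\lambda_j\,\Omega(b-b_j,Q).\qedhere
\]
\end{proof}

For $1<r<s<\infty$, the weight classes $A_r$ and $A_{r,s}$ are defined by the
finiteness of
$$[w]_{A_r}=\sup_Q\avg{w}\avg{w^{1-r'}}^{r-1}\quad\text{and}\quad
[w]_{A_{r,s}}=\sup_Q\avg{w^s}\avg{w^{-r'}}^{s/r'}.$$
Thus the conditions $w\in A_{r,s}$, $w^s\in A_{1+s/r'}$ and
$w^{-r'}\in A_{1+r'/s}$ are equivalent. The classes $A_r$ increase with $r$. For
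$0<\beta<n$, let $J_\beta f(x)=\int|x-y|^{\beta-n}f(y)\,dy$. We quote three
classical facts; the first two are in \cite[Chapters 6 and 7]{D}.
\begin{enumerate}[{\rm (a)}]
\item (John--Nirenberg) There are $c_n,C_n>0$ such that
$\avg{e^{|a-\avg a|}}\le C_n$ for all $Q$ whenever $\|a\|_{BMO}\le c_n$.
\item (Reverse H\"older) If $v\in A_r$, there are $\theta>1$ and $C$ such that
$\avg{v^\theta}^{1/\theta}\le C\avg v$ for all $Q$.
\item (Muckenhoupt--Wheeden \cite{MW}; see \cite{LMPT} for the constant) If
$\frac1r-\frac1s=\frac\beta n$ and $w\in A_{r,s}$, then
$\|wJ_\beta f\|_{L^s}\le C\|wf\|_{L^r}$, where $C$ depends only on $n,r,s$ and
an upper bound for $[w]_{A_{r,s}}$.
\end{enumerate}

From now on the exponents satisfy
\begin{equation}\label{exponents}
1<p_1,p_2,p,q<\infty,\quad 0<\alpha<2n,\quad
\frac1p=\frac1{p_1}+\frac1{p_2},\quad\frac1q=\frac1p-\frac\alpha n.
\end{equation}
Put $q_i=p_iq/p$ and $\alpha_i=\alpha p/p_i$ for $i=1,2$. Then
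$$\frac1{q_1}+\frac1{q_2}=\frac1q,\qquad\alpha_1+\alpha_2=\alpha,\qquad
\frac1{p_i}-\frac1{q_i}=\frac{\alpha_i}n,$$
and in particular $0<\alpha_i<n$.

A kernel $k$ on $\R^{3n}$ defines the bilinear operator
$$T_k(f,g)(x)=\iint k(x,y,z)f(y)g(z)\,dy\,dz.$$
Let $\rho=(|x-y|^2+|x-z|^2)^{1/2}$. The bilinear fractional integral $I_\alpha$
has kernel $\rho^{\alpha-2n}$, and the commutator
$[b,I_\alpha]_1(f,g)=I_\alpha(bf,g)-bI_\alpha(f,g)$ has kernel
$$k_b=(b(y)-b(x))\,\rho^{\alpha-2n}.$$
(The commutator in the second entry is obtained by exchanging $y$ and $z$.)
Write $\rho^{\alpha-2n}=\rho^{-\eps}\rho^{\alpha_1+\eps-n}\rho^{\alpha_2-n}$.
Since $\rho\ge|x-y|$ and $\rho\ge|x-z|$, we have for $0\le\eps<n-\alpha_1$
\begin{equation}\label{product}
\rho^{\alpha-2n}\le\rho^{-\eps}|x-y|^{\eps}\,W_0,\qquad
W_0:=|x-y|^{\alpha_1-n}|x-z|^{\alpha_2-n}.
\end{equation}
The case $\eps=0$ shows that the integrals defining the commutator converge
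absolutely almost everywhere if $b\in L^1_{\rm loc}$ and $f,g$ are bounded with
compact support. Statements about the commutator on Lebesgue spaces refer to its
continuous extension from such functions.

A bilinear operator is \emph{compact} if the image of the product of the two
unit balls is totally bounded. It is immediate that this property passes to
limits in operator norm.

Now fix weights with $w_1^{q_1},w_2^{q_2}\in A_p$. As $p<p_i<1+q_i/p_i'$, we
have
\begin{equation}\label{weights}
w_1\in A_{p_1,q_1},\qquad w_2\in A_{p_2,q_2},
\end{equation}
and this is all that we will use about them. Let $\|k\|$ denote the norm of
\begin{equation}\label{spaces}
T_k:L^{p_1}(w_1^{p_1})\times L^{p_2}(w_2^{p_2})\to L^q(w_1^qw_2^q).
\end{equation}
Note that $|k|\le W$ implies $\|k\|\le\|W\|$.

\begin{lemma}\label{majorant}
There are $\delta,C>0$ such that, for every real $a$ with
$\|a\|_{BMO}\le\delta$, the kernel $W_a:=e^{|a(x)-a(y)|}W_0$ satisfies
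$\|W_a\|\le C$.
\end{lemma}

\begin{proof}
Let $\lambda$ be $q_1$ or $-p_1'$. By \eqref{weights}, fact (b) applies to
$v=w_1^\lambda$. If $\delta$ is small enough, H\"older's inequality, (a) and (b)
give
$$\avg{v\,e^{\pm\lambda(a-\avg a)}}\le\avg{v^\theta}^{1/\theta}\,
\avg{e^{\theta'|\lambda||a-\avg a|}}^{1/\theta'}\lesssim\avg v.$$
The product of averages defining $[w_1e^{\pm a}]_{A_{p_1,q_1}}$ does not change
when a constant is subtracted from $a$. Hence
$[w_1e^{\pm a}]_{A_{p_1,q_1}}\lesssim1$, uniformly in $a$. For $f,g\ge0$, the
inequality $e^{|t|}\le e^t+e^{-t}$, H\"older's inequality and (c) now yield
\begin{align*}
\|w_1w_2\,T_{W_a}(f,g)\|_{L^q}
&\le\sum_\pm\|w_1e^{\pm a}J_{\alpha_1}(e^{\mp a}f)\|_{L^{q_1}}
\|w_2J_{\alpha_2}g\|_{L^{q_2}}\\
&\lesssim\|w_1f\|_{L^{p_1}}\|w_2g\|_{L^{p_2}}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{continuous}
If $k\in C_c(\R^{3n})$, then the operator \eqref{spaces} is compact.
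\end{lemma}

\begin{proof}
Let $k$ be supported in $B\times B\times B$, with $B$ a closed ball. By
\eqref{weights} and H\"older's inequality, $w_1^{-p_1'}$, $w_2^{-p_2'}$ and
$w_1^qw_2^q$ are integrable on $B$. So $\int_B|f|$ and $\int_B|g|$ stay bounded
as $f$ and $g$ range over the unit balls. Since $k$ is uniformly continuous, the
functions $T_k(f,g)$ are uniformly bounded, equicontinuous and supported in $B$.
By the Arzel\`a--Ascoli theorem they form a totally bounded set in the supremum
norm, and therefore in $L^q(w_1^qw_2^q)$.
\end{proof}

\section{Main result}

\begin{theorem}[Chaffee and Torres \cite{CT}]\label{main}
Assume \eqref{exponents}. For a complex-valued $b\in L^1_{\rm loc}(\R^n)$, the
following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $b\in CMO$.
\item $[b,I_\alpha]_1$ is compact from
$L^{p_1}(w_1^{p_1})\times L^{p_2}(w_2^{p_2})$ to $L^q(w_1^qw_2^q)$ whenever
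$w_1^{p_1q/p}$ and $w_2^{p_2q/p}$ belong to $A_p$.
\item $[b,I_\alpha]_1$ is compact from $L^{p_1}\times L^{p_2}$ to $L^q$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that (i) implies (ii). Fix the weights, and let $\delta$ be as in
Lemma~\ref{majorant}. For real nonconstant $b\in BMO$, put
$a=\delta b/\|b\|_{BMO}$. From $|t|\le e^{|t|}$ and \eqref{product} with
$\eps=0$ we get $|k_b|\le\delta^{-1}\|b\|_{BMO}W_a$. By the lemma,
$$\|k_b\|\lesssim\|b\|_{BMO},$$
and this extends to complex $b$ by linearity. It is therefore enough to prove
(ii) for $b\in C_c^\infty$. Let such a $b$ be supported in $B(0,R)$, and allow
constants to depend on $b$.

If $b(x)\ne b(y)$, then $\min(|x|,|y|)\le R$, and so
$$|x-y|\le(1+|x|)(1+|y|)\le(1+R)^2e^{|L(x)-L(y)|}.$$
Fix $0<\eps<n-\alpha_1$ with $\|\eps L\|_{BMO}\le\delta$. As $b$ is bounded, the
last inequality and \eqref{product} give $|k_b|\lesssim\rho^{-\eps}W_{\eps L}$.
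As $b$ is Lipschitz, we also have
$|k_b|\lesssim\rho\,W_0\le\rho\,W_{\eps L}$. Thus
\begin{equation}\label{decay}
|k_b|\lesssim\min(\rho,\rho^{-\eps})\,W_{\eps L}.
\end{equation}
Choose $\phi_N\in C_c((0,\infty))$ with $0\le\phi_N\le1$ and $\phi_N=1$ on
$[1/N,N]$. By \eqref{decay} and Lemma~\ref{majorant},
$$\|k_b-\phi_N(\rho)k_b\|\lesssim N^{-1}+N^{-\eps}\longrightarrow0
\qquad(N\to\infty).$$
The kernel $\phi_N(\rho)k_b$ vanishes for small $\rho$, so it is continuous. It
has compact support, because where it is nonzero $\rho$ is bounded and
$\min(|x|,|y|)\le R$. By Lemma~\ref{continuous}, the commutator is a norm limit
of compact operators, and (ii) follows.

Condition (iii) is the case $w_1=w_2=1$ of (ii).

Finally, assume (iii). We will test only on real functions, on which the
commutators with $\operatorname{Re}b$ and $\operatorname{Im}b$ are the real and
imaginary parts of the commutator with $b$. So we may take $b$ real. Given a
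cube $Q$, let
$$E=\{y\in Q:b(y)>\avg b\},\qquad F=Q\setminus E.$$
The integrals $\int_E(b-\avg b)$ and $\int_F(\avg b-b)$ are equal, and their sum
is $|Q|\,\Omega(b,Q)$. Hence
\begin{equation}\label{identity}
\int_F\int_E(b(y)-b(x))\,dy\,dx=(|F|+|E|)\,\frac{|Q|}2\,\Omega(b,Q)
=\frac{|Q|^2}2\,\Omega(b,Q).
\end{equation}
Set
$$h_Q=[b,I_\alpha]_1\big(|Q|^{-1/p_1}\chi_E,\,|Q|^{-1/p_2}\chi_Q\big).$$
For $(x,y,z)\in F\times E\times Q$ we have $b(y)-b(x)\ge0$ and
$\rho^{\alpha-2n}\gtrsim|Q|^{\alpha/n-2}$. So \eqref{identity} gives
$$\int_Fh_Q\gtrsim|Q|^{-1/p}\,|Q|^{\alpha/n-2}\,|Q|^3\,\Omega(b,Q)
=|Q|^{1/q'}\Omega(b,Q).$$
Therefore, with $C$ depending only on $n$ and $\alpha$,
\begin{equation}\label{testing}
\Omega(b,Q)\le C|Q|^{-1/q'}\int_Q|h_Q|.
\end{equation}

Let $\eta>0$. By (iii), the family $\{h_Q\}_Q$ is totally bounded in $L^q$.
Hence there are $\psi_1,\dots,\psi_m\in C_c(\R^n)$ such that each $h_Q$ is
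within $\eta$ of one of them in $L^q$. With $\psi=\sum_j|\psi_j|$, estimate
\eqref{testing} and H\"older's inequality show that, for every cube $Q$,
$$\Omega(b,Q)\le C\eta+C|Q|^{-1/q'}\int_Q\psi.$$
The last term vanishes if $Q$ misses the support of $\psi$, and it is always at
most
$$C\min\big(|Q|^{1/q}\|\psi\|_{L^\infty},\;|Q|^{-1/q'}\|\psi\|_{L^1}\big).$$
Since $1<q<\infty$, there is $N$ such that $\Omega(b,Q)\le2C\eta$ whenever
$|Q|<1/N$, or $|Q|>N$, or $Q\cap B(0,N)=\emptyset$. By Lemma~\ref{cmo},
$b\in CMO$.
\end{proof}

\end{document}
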